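# Thermodynamics of non-commuting conserved quantities with separate batteries and finite baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the extraction of several conserved quantities, which need not commute, from an individual quantum system. We show that, under strict conservation, each quantity can be stored in its own finite battery, for any set of quantities in any finite dimension. The separation is exact for averages, and any unitary is implemented with an error that falls as the inverse square of the battery size, which is optimal. An uncertainty relation shows that the fluctuations cannot also be separated exactly. For baths with incommensurate levels, every process with a full-rank final state that obeys the second law strictly can then be performed with no error. For generic baths of $n$ particles we also find the exact $1/n$ correction to the second law.

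## I. Introduction

Thermodynamics applies to any conserved quantities, even ones that cannot be measured together [1–3]. Guryanova, Popescu, Short, Silva and Skrzypczyk [1] showed that the second law then limits only one weighted sum of the extracted quantities, and gave protocols that approach this limit on an individual system. They left one case open: non-commuting quantities, strictly conserved, each stored in its own explicit battery.

Here we settle this case for arbitrary quantities, and determine how large the batteries and the bath must be.

Several works have addressed the problem. An ideal reference frame [4] can act as one common battery for all the quantities [2], and Popescu, Sainz, Short and Winter built such a battery from finitely many particles [5]. The closest result to ours is their later paper [6], which achieves separate storage for spin-½ systems, for rotations of higher spins, and for a special set of observables in dimension $2^r$. With $N$ particles, both the error and the leakage into the wrong batteries are $O(1/N)$. They ask about other dimensions and general observables, about exact separation, and about the smallest implementation. The many-copy limit is treated in [7].

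For a bath of $n$ independent particles, the dissipation is known to fall as $1/n$ at best [8, 9]. Richens, Alhambra and Masanes [10] found the lower bound $\Delta S^2/2C$ for a Gaussian density of states with heat capacity $C$, and attained it for a maximally mixed final state. Tajima and Hayashi [11] and Ito and Hayashi [12] found optimal finite-bath corrections for heat engines. The protocol of [12] needs the exchanged amounts to grow with the bath, and conserves non-commuting quantities only on average.

Section II summarises the results, and Secs. III–V set up the bath, the batteries and the second law. Section VI constructs the batteries, Sec. VII uses them to trade and extract resources, and Sec. VIII concludes. Three lemmas are proved in the appendices.

## II. Main results

Let $A=(A_1,\dots,A_k)$ be the conserved quantities and $\beta$ their inverse temperatures. Let $\tilde F=\beta\cdot\langle A\rangle-S$ be the free entropy, and $W_i$ the amount of $A_i$ gained by battery $i$. The second law of [1] states that the *deficit* is non-negative:
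$$\Sigma:=-\Delta\tilde F_{\rm s}-\beta\cdot W\ \ge 0.\tag{1}$$

First, any unitary can be implemented under strict conservation so that battery $i$ changes only its average of $A_i$, for every input state (Theorem 1). Second, our scaling with battery size is optimal, and some noise in the other quantities is unavoidable when they do not commute (Theorem 2).

Third, if the bath levels are incommensurate, every full-rank final state and every $W$ with $\Sigma>0$ are reached exactly with finite resources (Theorem 3). Fourth, for a bath of $n$ particles whose conserved quantities change by $q$,
$$\beta\cdot W\le-\Delta\tilde F_{\rm s}-\frac{q^TK^{-1}q}{2n}+o(1/n),\tag{2}$$
where $K$ is the covariance matrix defined below. We show that this is tight for a single system and a generic bath (Theorem 4).

| Separate batteries of size $N$ | Ref. [6] | This work |
|---|---|---|
| Quantities | special cases | arbitrary |
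| Average leakage | $O(1/N)$ | exactly zero |
| Implementation error | $O(1/N)$ | $O(1/N^2)$, optimal |

## III. The generalised thermal state

Each bath particle has dimension $d$ and is in the state $\tau=\tau(\beta)=e^{-\beta\cdot A}/\mathcal Z(\beta)$, with $\beta\ne0$. We assume that $\mathbb 1,A_1,\dots,A_k$ are linearly independent on it. The averages are $\bar A(\beta)=-\nabla\ln\mathcal Z$. The Hessian $K$ of $\ln\mathcal Z$ is the Kubo–Mori covariance matrix, which is then positive definite.

Let $\omega$ be a state of $n$ particles and $q=\langle A\rangle_\omega-n\bar A(\beta)$. Positivity of the relative entropy $D(\omega\|\tau(\beta-y)^{\otimes n})$ gives, for all $y\in\mathbb R^k$,
$$D(\omega\|\tau^{\otimes n})\ge y\cdot q-n\big[\ln\mathcal Z(\beta-y)-\ln\mathcal Z(\beta)-y\cdot\bar A(\beta)\big].\tag{3}$$
The bracket equals $\frac12y^TKy+O(|y|^3)$.

Some results need a condition on the eigenvalues $E_l$ of $\beta\cdot A$.

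- **(N)** The gaps $E_l-E_{l'}$ are not all integer multiples of one number.
- **(D)** For some $c>0$ and $0<\gamma<1$, we have $\max_{l,l'}\operatorname{dist}\big(t(E_l-E_{l'}),2\pi\mathbb Z\big)\ge ct^{-\gamma}$ for all $t\ge1$.

Condition (D) implies (N), and holds for almost every choice of four of the levels (Appendix B).

## IV. The setup

**The group.** The unitaries $e^{-itA_i}$ act by conjugation on the system and on a bath particle. The closure of the group generated by these actions is a compact connected Lie group $G$, of dimension $m\ge k$. We drop additive constants and extend the $A_i$ to a basis $A_1,\dots,A_m$ of generators. Each generator gets a battery. The extra quantities have $\beta_i=0$, and we do not prescribe their work.

Let $Q$ denote the system together with $n\ge1$ bath particles. It carries a projective representation $R$ of $G$, with $R(e^{tX_a})=e^{-itA_a}$, and the $A_a$ are traceless and linearly independent on $Q$. Section VI uses only these properties. In particular it covers any independent observables on any finite system: complete them to a basis of traceless observables and take $G=PU(\dim Q)$.

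**The batteries.** As in [2, 4], a battery has Hilbert space $L^2(G)$, and we call $g\in G$ its orientation. Its conserved quantities are $J_a=-i\partial_a$, where $\partial_a\phi(g)=\frac{d}{dt}\phi(e^{tX_a}g)|_{t=0}$. A superscript $j$ labels the battery. For angular momentum the battery is a rigid rotor.

The rules of [1] take the following form.

1. *Strict conservation.* The global unitary $V$ commutes with $A_a+\sum_jJ_a^j$ for every $a$.
2. *Translation invariance.* $V$ commutes with all functions of the orientations. It therefore acts as a unitary $V(g_1,\dots,g_m)$ on $Q$, which we take to be smooth. For $G=U(1)$ this is invariance under shifts of a ladder.
3. *No initial correlations.* System, bath and batteries start in a product state.
4. *Separation.* For every input state of $Q$, the average of $J_a^j$ is unchanged whenever $a\ne j$.

We call such operations *allowed*, and define $W_j=\Delta\langle J_j^j\rangle$. Rule 1 is equivalent to
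$$V(hg_1,\dots,hg_m)=R(h)V(g_1,\dots,g_m)R(h)^\dagger.\tag{4}$$
Let $\mathbb E$ denote the average over the initial distribution of orientations. The channel on $Q$ and the changes in the batteries are
$$\Phi(\omega)=\mathbb E\,[V\omega V^\dagger],\qquad w_a^j:=V^\dagger J_a^jV-J_a^j=-iV^\dagger\partial_a^jV.\tag{5}$$
Rule 1 gives
$$\sum_j\mathbb E\,w_a^j=A_a-\Phi^\dagger(A_a),\tag{6}$$
and rule 4 says that $\mathbb E\,w_a^j=0$ for $a\ne j$. For $a\ne j$ we call $\eta_a^j=\langle(w_a^j)^2\rangle^{1/2}$ the *noise*.

**Finite batteries.** Fix a faithful real orthogonal representation $\pi$ of $G$ that contains the trivial one. Let $\mathcal P_L\subset L^2(G)$ be the polynomials of degree at most $L$ in the entries of $\pi(g)$. Every matrix element of a finite-dimensional representation lies in some $\mathcal P_L$ [13].

The space $\mathcal P_L$ is spanned by the matrix elements of $\pi^{\otimes L}$. It therefore embeds, with its conserved quantities, in $L$ *cells* $\pi\otimes\mathbb C^{\dim\pi}$, where the second factor is neutral. For $G=PU(d)$ a cell fits into a fixed number of $d$-level particles, because $\mathbb C^d\otimes\overline{\mathbb C^d}$ occurs in $d$ particles and $2d$ particles contain at least two singlets.

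Suppose that the batteries start in $\mathcal P_L$ and that $V(g)$ has degree at most $c_0$ in each argument. Then $V$ maps $Q\otimes\mathcal P_L^{\otimes m}$ isometrically into $Q\otimes\mathcal P_{L+c_0}^{\otimes m}$ and intertwines the conserved quantities. The orthogonal complements of its domain and range carry equivalent representations. So this map extends to a strictly conserving unitary on batteries of $N=L+c_0$ cells.

The extension produces the same final state as $V$. It also has the same noise, which depends only on the action of $[J_a^j,V]$ on the initial state.

## V. The second law

The argument of [1] carries over. By (5), $\Phi$ is a mixture of unitaries, so $\Delta S_{\rm s}+\Delta S_{\rm b}\ge0$. Let $q$ be the change of $\langle A\rangle$ in the bath. Rules 1 and 4 give $W=-\Delta\langle A\rangle_{\rm s}-q$. Hence
$$\Sigma=\Delta S_{\rm s}+\beta\cdot q=\Delta S_{\rm s}+\Delta S_{\rm b}+D(\rho_{\rm b}'\|\tau^{\otimes n})\ge D(\rho_{\rm b}'\|\tau^{\otimes n}).\tag{7}$$
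Thus (1) holds exactly for every allowed operation, including the finite versions just described. Taking $y=K^{-1}q/n$ in (3) gives, for bounded $q$,
$$\Sigma\ge\frac{q^TK^{-1}q}{2n}-O(1/n^2).\tag{8}$$
Lower bounds of this form appear in [10, 12]. What remains is to attain them.

## VI. Separate batteries

### A. Exact separation

The idea is to let battery 1 define the axes in which the desired unitary is performed. On its own it would absorb every quantity. We then move each quantity to its proper battery by a kick that depends on the orientation of that battery relative to battery 1.

We need two lemmas, proved in Appendix A. Below, $e$ denotes the identity of $G$ or of $G^m$.

**Lemma 1.** *There are states $\phi_L\in\mathcal P_L$ and a constant $C$ such that, with the batteries in $\phi_L^{\otimes m}$, every smooth vector-valued function $F$ on $G^m$ obeys*
$$\|\mathbb EF-F(e)\|\le C\|F\|_{C^2}/L^2,\qquad\mathbb E\|F-F(e)\|^2\le C\|F\|_{C^1}^2/L^2.$$

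**Lemma 2.** *Let $Y=(Y_1,\dots,Y_m)$ range over a bounded ball of tuples of traceless Hermitian operators on $Q$. There are maps $Z_Y:G\to SU(Q)$, polynomial of bounded degree and smooth in $Y$, with $Z_Y(e)=\mathbb 1$ and $\partial_aZ_Y(e)=iY_a$.*

**Theorem 1.** *There are constants $C$ and $N_0$, depending only on $Q$ and $G$, with the following property. For each $N\ge N_0$ there is a fixed state of $m$ uncorrelated batteries of $N$ cells such that every unitary $U$ on $Q$ has an allowed implementation with*
$$\|\Phi-U(\cdot)U^\dagger\|_\diamond\le C/N^2,\qquad\eta_a^j\le C/N\quad(a\ne j).$$
*The channel $\Phi$ depends continuously on $U$.*

*Proof.* Put the batteries in $\phi_L^{\otimes m}$. For tuples $Y^2,\dots,Y^m$, still to be chosen, set
$$V(g)=R(g_1)\,U\,Z_{Y^2}(g_1^{-1}g_2)\cdots Z_{Y^m}(g_1^{-1}g_m)\,R(g_1)^\dagger.\tag{9}$$
This satisfies (4), so rules 1 and 2 hold. Its degree is bounded by some $c_0$ independent of $U$ and $L$, so it can be realised on $N=L+c_0$ cells. At the identity,
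$$V(e)=U,\qquad w_a^j(e)=Y_a^j\quad(j\ge2).$$

For $j\ge2$ and all $a$, consider
$$\mathcal E_a^j(Y)=\mathbb E\big[w_a^j-\delta_a^j\,(A_a-V^\dagger A_aV)\big].\tag{10}$$
These operators are Hermitian. They are also traceless, since $\operatorname{tr}w_a^j=-i\partial_a^j\ln\det V$ and $\det V$ is constant. So $\mathcal E$ takes values in the same space as $Y$.

At $g=e$ the expression inside the average is $Y_a^j-\hat Y_a^j$, where $\hat Y_a^j=\delta_a^j(A_a-U^\dagger A_aU)$. Apply Lemma 1 to this expression and to its derivatives in $Y$. We obtain
$$\mathcal E(Y)=Y-\hat Y+r(U,Y),$$
where $r$ and its derivative in $Y$ are $O(L^{-2})$, uniformly over all $U$ and all $\|Y-\hat Y\|\le1$.

For large $L$, the map $Y\mapsto\hat Y-r(U,Y)$ is therefore a contraction of this ball. Its fixed point is continuous in $U$, lies within $O(L^{-2})$ of $\hat Y$, and satisfies $\mathcal E(Y)=0$. Hence
$$\mathbb E\,w_a^j=\delta_a^j\big(A_a-\Phi^\dagger(A_a)\big)$$
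for $j\ge2$. By (6) the same holds for $j=1$. This is rule 4, with no error.

The bound on $\Phi$ follows from $V(e)=U$ and the first inequality of Lemma 1. For the noise, note that $w_a^1(e)=A_a-U^\dagger A_aU-\sum_{j\ge2}Y_a^j$. So $w_a^j(e)=O(L^{-2})$ for all $a\ne j$, and the second inequality gives $\eta_a^j=O(1/L)$. $\square$

The same argument extracts the quantities of an *unknown* state exactly, as asked in [6]. Take $U=\mathbb 1$ and replace (10) by $\mathbb E\,w_a^j-\delta_a^jA_a$. At the fixed point, each battery $j\ge2$ gains exactly the initial $\langle A_j\rangle$ and nothing else.

Now swap $Q$ with a maximally mixed copy, counted as part of battery 1. All averages on $Q$ then vanish, so by conservation battery 1 has gained exactly $\langle A_1\rangle$ and nothing else.

### B. Limits on separation

We now allow any finite batteries and any strictly conserving $V$, dropping rule 2. Each of the $m$ batteries has $N$ particles, on each of which the conserved quantities have norm at most $\alpha$. Write $[A_a,A_b]=i\sum_lf_{ab}^lA_l$.

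**Theorem 2.** *(a) If $[A_a,U^\dagger A_aU]\ne0$ for some $a$, every implementation of $U$ has error $\Omega(1/N^2)$.*

*(b) Suppose rule 4 holds, and let $s_a$ be the initial standard deviation of $J_a^j$. For $a,b\ne j$,*
$$|f_{ab}^jW_j|\le2\big(s_a\eta_b^j+s_b\eta_a^j+\eta_a^j\eta_b^j\big).\tag{11}$$
*In particular, $\max(\eta_a^j,\eta_b^j)\ge|f_{ab}^jW_j|/(8\alpha N)$. If the quantities do not all commute, then $f_{ab}^j\ne0$ for some $j$ and some $a,b\ne j$.*

Part (a) is known [14], and its scaling has been attained without separation [15]. We prove it for completeness. Part (b) adapts Ozawa's derivation of the error–disturbance relation [16].

*Proof.* (a) Choose orthonormal eigenvectors $\psi_0,\psi_1$ of $U^\dagger A_aU$ with $\langle\psi_1|A_a|\psi_0\rangle\ne0$. Purify the batteries, and let $\Psi_i$ be the final state for input $\psi_i$. Let $P$ project onto $U\psi_0$. If the error is $\epsilon$, then $\|P\Psi_1\|^2$ and $\|(1-P)\Psi_0\|^2$ are at most $\epsilon/2$.

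The total quantity $T=A_a+\sum_jJ_a^j$ commutes with $V$ and with $P$. Therefore
$$|\langle\psi_1|A_a|\psi_0\rangle|=|\langle\Psi_1|T|\Psi_0\rangle|\le\|T\|\sqrt{2\epsilon},$$
and $\|T\|\le\|A_a\|+m\alpha N$.

(b) Fix the battery $j$. The operators $J_a$ and $J_a+w_a=V^\dagger J_aV$ obey the same commutation relations. Subtracting one set from the other gives
$$i\sum_lf_{ab}^lw_l=[J_a,w_b]+[w_a,J_b]+[w_a,w_b].$$
By rule 4 the left side has average $if_{ab}^jW_j$. Robertson's inequality, applied to each commutator, gives (11). The next claim follows from $s\le\alpha N$ and $\eta\le2\alpha N$.

Finally, suppose $f_{ab}^j=0$ whenever $a,b\ne j$. Then each hyperplane $\operatorname{span}\{X_a:a\ne j\}$ is a subalgebra. In an invariant inner product it acts antisymmetrically on its normal line, and so commutes with that line. Hence it contains every commutator. These hyperplanes intersect only in zero, so all commutators vanish. $\square$

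Both rates in Theorem 1 are therefore optimal, and rule 4 cannot be strengthened to $[V,J_a^j]=0$. If the particles inside a battery are uncorrelated, as in [6], then $s\le\alpha\sqrt N$ and (11) forces a noise of order at least $N^{-1/2}$.

## VII. Trading and extracting resources

We first work with implicit batteries. The *outcome* of a unitary on system and bath is the pair $(\rho',W)$, with $W=-\Delta\langle A\rangle_{\rm s}-q$. It lies in a finite-dimensional real affine space.

Outcomes can be mixed continuously. Let $U_i=e^{iH_i}$, for $i=0,\dots,r$, have outcomes $o_i$, and let $\lambda$ be a probability vector. Take $\ell$ further bath particles, and let $|x\rangle$ run over an eigenbasis of $\tau^{\otimes\ell}$.

Partition $[0,1]$ into intervals $I_x$ whose lengths are the populations of the $|x\rangle$. Partition it again into consecutive intervals of lengths $\lambda_i$. Let $\theta_{xi}(\lambda)$ be the fraction of $I_x$ lying in the $i$-th of these, and put
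$$U_\lambda=\sum_x\exp\Big(i\sum_i\theta_{xi}(\lambda)H_i\Big)\otimes|x\rangle\langle x|.\tag{12}$$
This is continuous in $\lambda$ and leaves the state of the extra particles unchanged. For all but at most $r$ values of $x$, the exponential is one of the $U_i$. So the outcome of $U_\lambda$ is $\sum_i\lambda_io_i+O(\|\tau\|^\ell)$, uniformly in $\lambda$.

### A. Trading resources

The protocol of [1] needs three eigenstates of $\beta\cdot A$ in which the averages of the quantities are not affinely related. This fails for the components of a spin, whose average in each such eigenstate is parallel to $\beta$. The following argument needs only linear independence.

Let $\mathcal T$ be the closure of the set of $W$ obtainable from the bath alone. It contains $0$, is closed under addition, and is convex by (12). So it is a closed convex cone.

Suppose that $\nu\ne0$ and $\nu\cdot W\le0$ on $\mathcal T$. Then no unitary on any number of copies of $\tau$ lowers the average of $\nu\cdot A$. Since $\tau$ has full rank and $\nu\cdot A$ is not a scalar, the complete passivity theorem [17] gives $\tau\propto e^{-\kappa\nu\cdot A}$ for some $\kappa\ge0$. By linear independence, $\nu$ is a positive multiple of $\beta$.

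The separating hyperplane theorem and (7) now give
$$\mathcal T=\{W:\beta\cdot W\le0\}.\tag{13}$$

### B. Extracting resources from a single quantum system

Let $\rho$ and $\sigma$ have full rank. Let $p_r$ and $p'_r$ be the eigenvalues, in decreasing order, of
$$\omega=\rho\otimes\tau^{\otimes n},\qquad\omega'=\sigma\otimes\tau'^{\otimes n},$$
where $\tau'$ is a thermal state. As in [11, 12], let $U_n$ map the $r$-th eigenvector of $\omega$ to the $r$-th eigenvector of $\omega'$. Write $\omega_f=U_n\omega U_n^\dagger$ and
$$D_n=D(\omega_f\|\omega')=\sum_rp_r\ln(p_r/p_r').$$

**Lemma 3.** *(a) If (N) holds and $\tau'=\tau$, then $D_n\to0$.*

*(b) If (D) holds, $\tau'=\tau(\beta-y_n)$ with $y_n=O(1/n)$, and $S(\omega')-S(\omega)=O(1/n)$, then $D_n=o(1/n)$.*

The proof is in Appendix B. In both cases the final system state $\rho'$ tends to $\sigma$, by Pinsker's inequality. Since $S(\omega_f)=S(\omega)$, the deficit satisfies
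$$\Sigma=D(\omega_f\|\rho'\otimes\tau^{\otimes n})\le D(\omega_f\|\sigma\otimes\tau^{\otimes n}).\tag{14}$$

**Theorem 3.** *Assume (N). Let $\rho$ be any state, let $\sigma$ have full rank, and let $\beta\cdot W<\tilde F(\rho)-\tilde F(\sigma)$. Some allowed operation, with a finite bath and finite batteries, takes $\rho$ exactly to $\sigma$ and stores exactly $W_i$ in battery $i$. With no system, every $W$ with $\beta\cdot W<0$ is attained exactly, whether or not (N) holds.*

*Proof.* We first show that $(\sigma,W)$ is a limit of implicit outcomes. An arbitrarily weak partial swap with a subspace of the bath makes $\rho$ full rank, at arbitrarily small deficit. Lemma 3(a) and (14), applied with fresh particles, then give outcomes $(\rho'_n,W_n)$ with $\rho_n'\to\sigma$ and arbitrarily small total deficit.

Thus $\beta\cdot(W-W_n)<0$ for large $n$. By (13), a trade on further particles brings the work arbitrarily close to $W$.

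The pairs $(\sigma,W)$ satisfying the hypotheses form an open set. So the target $o$ lies in the interior of a non-degenerate simplex whose vertices $o_i$ are implicit outcomes. Choose $\epsilon$ so that the closed $\epsilon$-ball around $o$ lies in the simplex.

For $v=\sum_i\lambda_io_i$, implement the unitary (12) by Theorem 1, and call the resulting outcome $T(v)$. The map $T$ is continuous. Taking first $\ell$ and then $N$ large gives $\|T(v)-v\|\le\epsilon$ for all $v$.

The map $v\mapsto o+v-T(v)$ therefore sends the ball into itself. By Brouwer's theorem it has a fixed point, at which $T(v)=o$. With no system, the same argument starts directly from (13). $\square$

### C. Finite baths

**Theorem 4.** *Let $\rho$ and $\sigma$ have full rank, let $\beta\cdot W=\tilde F(\rho)-\tilde F(\sigma)$, and put $q=-W-\operatorname{tr}[A(\sigma-\rho)]$. Consider sequences of allowed operations on $\rho$ and $n$ bath particles whose outcomes tend to $(\sigma,W)$. Their deficits obey*
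$$\liminf_{n\to\infty}n\Sigma_n\ge\tfrac12q^TK^{-1}q.$$
*If (D) holds, some such sequence, with finite batteries, has $n\Sigma_n\to\frac12q^TK^{-1}q$.*

*Proof.* The inequality follows from (8). To attain it, take $y_n=K^{-1}q/n$ and $\tau'=\tau(\beta-y_n)$. Taylor expansion gives
$$n[\bar A(\beta-y_n)-\bar A(\beta)]=q+O(1/n),\qquad nD(\tau'\|\tau)=\frac{q^TK^{-1}q}{2n}+O(1/n^2).$$
Hence $n[S(\tau')-S(\tau)]=\beta\cdot q+O(1/n)$. Since $\beta\cdot q=S(\rho)-S(\sigma)$, Lemma 3(b) applies and $nD_n\to0$.

Let $e_n=\operatorname{tr}[A_{\rm b}(\omega_f-\omega')]$. Apply (3) with $\tau'$ in place of $\tau$, and with $y$ of length $\epsilon/n$ along $e_n$. This gives $|e_n|\le nD_n/\epsilon+C\epsilon$ for every fixed $\epsilon\in(0,1]$, so $e_n\to0$. The outcomes of $U_n$ therefore tend to $(\sigma,W)$.

By (14),
$$\Sigma_n\le D_n+y_n\cdot e_n+nD(\tau'\|\tau)=\frac{q^TK^{-1}q}{2n}+o(1/n).$$
Finally, implement $U_n$ by Theorem 1, with batteries large enough that the outcome and the deficit change by $o(1/n)$. $\square$

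If energy is the only conserved quantity, the optimal deficit is asymptotically $\Delta S^2/2C$, where $C=n\beta^2K$ is the heat capacity of the bath. This holds for every pair of full-rank states.

For a maximally mixed initial state, Ref. [10] states a larger cost that includes the varentropy of the final state, and attains it with operations independent of the bath energy. Theorem 4 shows that no such term arises for the baths and operations considered here.

## VIII. Conclusions

Non-commuting quantities can always be stored in separate finite batteries under strict conservation. This completes the table of results in [1] and answers the questions of [6] on generality, on exactness, and on the scaling with size. Non-commutativity survives as the noise in (11). For baths obeying (N), the second law is sufficient wherever it holds strictly and the final state has full rank. For baths obeying (D), its leading correction is given by (2).

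Some cases remain outside these results. Baths with commensurate levels, such as those carrying angular momentum alone, are covered by Theorems 1 and 2 and by the trading result, but not by our extraction protocol. We have not shown that (2) is tight when (D) fails. The constants in Theorem 1 depend on $Q$, and we have not optimised them.

## Appendix A: Battery states and polynomial kicks

*Proof of Lemma 1.* We use a Jackson-type kernel. Define $\theta(g)\in[0,\pi]$ by $\cos\theta=\operatorname{tr}\pi(g)/\dim\pi$. Then $\sin^2(\theta/2)=\|\pi(g)-\mathbb 1\|_2^2/(4\dim\pi)$. Since $\pi$ is faithful, $\theta(g)$ is comparable to the distance $|g|$ from $e$ in a bi-invariant metric. The set $\{\theta\le s\}$ therefore has volume comparable to $s^m$.

With $\ell=\lfloor L/m\rfloor+1$, take
$$\phi_L\propto\left[\frac{\sin(\ell\theta/2)}{\ell\sin(\theta/2)}\right]^{2m}.$$
The square of the bracket is a polynomial of degree $\ell-1$ in $\cos\theta$, so $\phi_L\in\mathcal P_L$. The bracket is bounded below by a positive constant for $\theta\le1/\ell$, and its modulus is at most $\min(1,C/(\ell\theta))$.

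Before normalisation, the squared norm is thus at least $c\ell^{-m}$. Summing over dyadic shells, the second moment of $\theta$ is at most
$$C\sum_{i\ge0}(2^i/\ell)^{m+2}\,2^{-4mi}=O(\ell^{-m-2}).$$
Hence $\mathbb E|g|^2=O(L^{-2})$, which gives the second inequality.

For the first, write $g\in G^m$ as $e^X$ with $|X|=|g|$. Taylor's theorem gives $\|F(e^X)+F(e^{-X})-2F(e)\|\le\|F\|_{C^2}|X|^2$. The distribution is invariant under $g\mapsto g^{-1}$, so averaging proves the claim. $\square$

*Proof of Lemma 2.* Let $\mathcal H$ be the real space of traceless Hermitian operators on $Q$. For $T$ unitary and $H$ Hermitian, write $\mathrm{Ad}_T(B)=TBT^\dagger$ and $\mathrm{ad}_H(B)=i[H,B]$.

The maps $\mathrm{Ad}_T$ act irreducibly on the complexification of $\mathcal H$, so by Burnside's theorem they span $\operatorname{End}\mathcal H$. Commutators span $\mathcal H$, so the maps $\mathrm{ad}_H\circ\mathrm{Ad}_T$ also span $\operatorname{End}\mathcal H$. Choose a basis $\mathrm{ad}_{H_l}\circ\mathrm{Ad}_{T_l}$ from among them.

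For real parameters $u_l$, set $T_l(u)=e^{iu_lH_l}T_l$ and
$$\Psi(u)=\sum_l\big(\mathrm{Ad}_{T_l(u)}-\mathrm{Ad}_{T_l}\big),\qquad z_u(h)=\prod_l\big[T_l(u)R(h)^\dagger T_l(u)^\dagger\;T_lR(h)T_l^\dagger\big].$$
The unitary $z_u(h)$ has determinant one. Its entries are polynomials of fixed degree in the matrix elements of the representation $R\otimes\bar R$. Moreover,
$$z_u(e)=\mathbb 1,\qquad\partial_az_u(e)=i\Psi(u)(A_a).$$

We have $\Psi(0)=0$, and the derivative of $\Psi$ there is invertible. So $\Psi$ has a smooth inverse near $0$. Since the $A_a$ are linearly independent, there is $\Lambda_Y\in\operatorname{End}\mathcal H$, linear in $Y$, with $\Lambda_Y(A_a)=Y_a$.

Fix an integer $M$ so large that $\Lambda_Y/M$ lies in the domain of $\Psi^{-1}$ for all $Y$ in the ball. Then $Z_Y=(z_u)^M$, with $u=\Psi^{-1}(\Lambda_Y/M)$, has the required properties. $\square$

## Appendix B: Matching the spectra

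*Proof of Lemma 3.* Put $x_r=-\ln p_r$, $x_r'=-\ln p'_r$ and $\delta_r=x_r'-x_r$. The logarithms of the eigenvalues of $\tau'$ and $\tau$ differ by $O(1/n)$, and sorting two lists does not increase their maximal difference. So $|\delta_r|\le C_0$, uniformly in $r$ and $n$. Using $\sum_rp_re^{-\delta_r}=1$,
$$D_n=\sum_rp_r(\delta_r+e^{-\delta_r}-1)\le C\sum_rp_r\delta_r^2.\tag{B1}$$

In this appendix $\mathbb E$ is an ordinary expectation. Let $X$ take the value $x_r$ with probability $p_r$. It is the sum of a bounded term from the system and $n$ independent copies of $\xi$, where $\xi=-\ln\tau_l$ with probability $\tau_l$ and the $\tau_l$ are the eigenvalues of $\tau$. Let $v>0$ be the variance of $\xi$, let $\mu=\mathbb EX$, and write $z=(x-\mu)/\sqrt{nv}$. Define
$$\mathcal N(x)=\#\{r:x_r\le x\}=\mathbb E[e^X;X\le x]\le e^x.$$
Primes denote the same objects for $\omega'$. Suppose that
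$$\mathcal N'(x+u)\ge\mathcal N(x),\qquad\mathcal N(x+u)\ge\mathcal N'(x)\tag{B2}$$
for all $x$ within $C_0$ of $x_r$. Taking $x=x_r$ and $x=x_r'$ then gives $|\delta_r|\le u$.

**Part (a).** By (N), $\xi$ is non-lattice. Stone's local limit theorem [18] then gives, for each fixed $b>0$ and uniformly in $x$,
$$\sqrt{2\pi nv}\;\Pr(x<X\le x+b)=b\,e^{-z^2/2}+o(1).$$
The bounded independent term does not affect this, so it holds for $X'$ too. Summing over short intervals with the weight $e^{X-x}$ gives
$$\sqrt{2\pi nv}\,e^{-x}\mathcal N(x)=e^{-z^2/2}+o(1),$$
and likewise for $\mathcal N'$.

So (B2) holds for any fixed $u>0$, for bounded $z$ and large $n$. By Chebyshev's inequality, $\delta_r\to0$ in probability. Since $\delta_r$ is bounded, (B1) gives $D_n\to0$.

**Part (b).** Fix $0<\kappa<1/4$ with $(\frac12+\kappa)(1+\gamma)<1$. Put $\epsilon=n^{-1/2-\kappa}$ and $u=\epsilon\ln n$. Let $\zeta$ be an independent standard normal variable, and let $f$ and $f'$ be the densities of $X+\epsilon\zeta$ and $X'+\epsilon\zeta$. We call a term *negligible* if it is smaller than every inverse power of $n$.

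*High frequencies.* By (D), the characteristic function $\chi$ of $\xi$ satisfies
$$1-|\chi(t)|^2=\sum_{l,l'}\tau_l\tau_{l'}\big[1-\cos t(E_l-E_{l'})\big]\ge c\min(t^2,|t|^{-2\gamma}).$$
For $\xi'$ the phases change by $O(|t|/n)$. By the choice of $\kappa$, this is $o(\min(|t|,|t|^{-\gamma}))$ for $|t|\le\epsilon^{-1}\ln n$, so the same bound holds there.

Thus $|\chi|^n$ and $|\chi'|^n$ are negligible for $n^{-1/2}\ln n\le|t|\le\epsilon^{-1}\ln n$. Beyond this range the factor $e^{-\epsilon^2t^2/2}$ has a negligible integral.

*Low frequencies.* For $|t|\le n^{-1/2}\ln n$, put $s=t\sqrt{nv}$. The means of $X$ and $X'$ are $S(\omega)$ and $S(\omega')$, so they differ by $O(1/n)$. Each higher cumulant of either variable is $n$ times that of $\xi$, up to $O(1)$. Taylor expansion gives, for any fixed $M$,
$$\mathbb E\,e^{it(X+\epsilon\zeta-\mu)}=e^{-s^2/2}\Big[1+\frac{b\,(is)^3}{\sqrt n}+\frac{P_n(is)}{n}+O(n^{-M})\Big].$$
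Here $6v^{3/2}b$ is the third cumulant of $\xi$, and $P_n$ is a polynomial whose degree and coefficients are bounded in $n$. The same holds for $X'$, with the same $b$ and another polynomial.

Fourier inversion shows that both $f$ and $f'$ have the form
$$\frac{e^{-z^2/2}}{\sqrt{2\pi nv}}\Big[1+\frac{b\,(z^3-3z)}{\sqrt n}+O\Big(\frac{(1+|z|)^C}{n}\Big)\Big]+O(n^{-M}).$$
Consider any window $|z|\le B\sqrt{\ln n}$, and take $M>B^2/2+2$. There $f$ equals the Gaussian density up to a factor $1+o(1)$, and $f'/f=1+O(n^{-3/4})=1+o(u)$.

*Counting.* Define
$$\tilde{\mathcal N}(x)=\int_{-\infty}^xe^yf(y)\,dy=\mathbb E\big[e^{\epsilon\zeta}\mathcal N(x-\epsilon\zeta)\big].$$
The range $y<x-\ln^2n$ contributes a negligible multiple of $e^x$. On any such window, therefore, $\tilde{\mathcal N}(x)=(1+o(1))e^xf(x)$, and
$$\frac{d}{dx}\ln\tilde{\mathcal N}=1+o(1),\qquad\tilde{\mathcal N}'/\tilde{\mathcal N}=1+o(u).$$

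The event $|\zeta|>\ln n$ has negligible probability, $\mathcal N(y)\le e^y$, and $\mathbb Ee^{\epsilon\zeta}=1+o(u)$. Hence
$$(1-o(u))\,\mathcal N(x-u)\le\tilde{\mathcal N}(x)\le(1+o(u))\,\mathcal N(x+u),$$
and likewise with primes. Combining these estimates, for large $n$,
$$\mathcal N'(x+3u)\ge(1-o(u))\,\tilde{\mathcal N}(x+2u)\ge(1+u/2)\,\tilde{\mathcal N}(x+u)\ge\mathcal N(x).$$
The same holds with the primes exchanged. This is (B2) with $3u$ in place of $u$, so $|\delta_r|\le3u$ on any such window.

By Hoeffding's inequality we can fix $B$ so that $X$ lies outside the window with probability at most $n^{-2}$. Then (B1) gives $D_n=O(u^2+n^{-2})=o(1/n)$. $\square$

*Genericity of (D).* Four levels give three gaps, which we write as $g$, $\alpha_1g$ and $\alpha_2g$. Fix $\frac12<\gamma<1$. By the Borel–Cantelli lemma, almost every $(\alpha_1,\alpha_2)$ satisfies $\max_i\operatorname{dist}(j\alpha_i,\mathbb Z)\ge c|j|^{-\gamma}$ for all integers $j\ne0$.

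Suppose that all three phases are within $\eta$ of $2\pi\mathbb Z$, and that $2\pi j$ is the multiple nearest to $tg$. If $j=0$, then $\eta\ge|g|$. Otherwise $\operatorname{dist}(j\alpha_i,\mathbb Z)=O(\eta)$ and $|j|=O(t)$, so $\eta\ge c't^{-\gamma}$. This is (D).
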